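# A short proof of the sixth-order thin-film limit of a fluid–beam system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bukal and Muha proved that a thin Navier–Stokes layer under a viscoelastic beam is governed, in the limit, by a sixth-order thin-film equation. The core of their proof is a no-contact estimate for the coupled system that is uniform in the thickness. We show that this estimate is not needed. The energy inequality and one family of test functions identify the limit for as long as it is positive. The limit equation then keeps it positive.

## 1. The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=\mathbb T\times(0,1)$. We write $L^2H^1$ for $L^2$ in time with values in $H^1$ in space, and similarly for other spaces. An unmarked norm is that of $L^2(\mathbb T)$.

Fix $T,\rho,\delta,\beta>0$, $r\in[1,3]$ and a positive $\eta_0\in H^3(\mathbb T)$. For $0<\varepsilon\le1$ and times $0<s<T/\varepsilon^2$, the fluid occupies $\mathcal F(s)=\{(x,z):x\in\mathbb T,\ 0<z<\eta(x,s)\}$, and

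$$
\begin{gathered}
v_s+(v\cdot\nabla)v-\operatorname{div}\sigma=b^\varepsilon,\qquad \operatorname{div}v=0,\qquad \sigma=\nabla v+\nabla v^{\mathsf T}-PI,\\
\rho\varepsilon\,\eta_{ss}-\delta\varepsilon^{-r}\eta_{xxs}+\beta\varepsilon^{-1}\partial_x^4\eta=-e_2\cdot\sigma N|_{z=\eta},\qquad N=(-\eta_x,1),\\
v|_{z=0}=0,\qquad v|_{z=\eta}=(0,\eta_s),\qquad (v,\eta,\eta_s)|_{s=0}=(0,\varepsilon\eta_0,0).
\end{gathered}\tag{1}
$$

The forces $b^\varepsilon$ are uniformly bounded. This is the system of [2] under the assumptions (S1)–(S4) of that paper.

As in [2], we are given a family of *strong solutions*. This means that (1) holds almost everywhere, with
$$\eta\in H^2L^2\cap L^2H^4,\qquad 1/\eta\in L^\infty,\qquad v\in H^1L^2\cap L^2H^2,\qquad P\in L^2H^1 .$$
No uniformity in $\varepsilon$ is assumed. On $\Omega\times(0,T)$ define
$$
h^\varepsilon(x,t)=\varepsilon^{-1}\eta(x,\varepsilon^{-2}t),\qquad
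(u^\varepsilon,p^\varepsilon,f^\varepsilon)(x,y,t)=(\varepsilon^{-2}v,\,P,\,b^\varepsilon)(x,\varepsilon h^\varepsilon y,\varepsilon^{-2}t).
$$

The force in the limit problem is defined by
$$f_1^\varepsilon\overset{*}{\rightharpoonup}f_1\quad\text{in }L^\infty(\Omega\times(0,T)).\tag{2}$$
Every sequence $\varepsilon\to0$ has a subsequence along which (2) holds. Define bounded functions $F$ and $\Phi$ by
$$-F_{yy}=f_1,\qquad F|_{y=0}=F|_{y=1}=0,\qquad \Phi=\int_0^1F\,dy .$$
Put $\delta_0=\delta$ if $r=3$ and $\delta_0=0$ otherwise. The thin-film equation is
$$
h_t+q_x=0,\qquad q=h^3\Big(\Phi-\frac{p_x}{12}\Big),\qquad p=Lh:=\beta\,\partial_x^4h-\delta_0h_{xxt}.\tag{3}
$$

A *positive solution on $[0,\tau]$* is a function $h\in C(\mathbb T\times[0,\tau])\cap L^\infty H^2$ such that $h>0$, $h(0)=\eta_0$, $p\in L^2H^1$, and (3) holds in distributions.

It is *classical* if $h_t$, $\partial_x^jh$ $(j\le6)$ and $\delta_0\partial_x^jh_t$ $(j\le4)$ are continuous for $0<t<\tau$. For such functions the condition $p\in L^2H^1$ follows from the others, because multiplying (3) by $p$ gives
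$$\frac\beta2\frac d{dt}\|h_{xx}\|^2+\frac1{12}\int h^3p_x^2\le\int h^3\Phi\, p_x .$$

**Theorem.** *Let $\varepsilon\to0$ along any family for which (2) holds.*

**(a)** *Equation (3) has exactly one positive solution $h$ on $[0,T]$.*

**(b)** *With $p=Lh$ and $u_1=\frac12y(y-1)h^2p_x+h^2F$,*
$$
\begin{aligned}
h^\varepsilon&\to h&&\text{strongly in }C([0,T];C^1(\mathbb T)),\\
u^\varepsilon&\rightharpoonup(u_1,0)&&\text{weakly in }L^2(0,T;L^2(\Omega)),\\
p^\varepsilon&\rightharpoonup p&&\text{weakly in }H^{-1}(0,T;L^2(\Omega)).
\end{aligned}
$$

**(c)** *If $\Phi$ and $\Phi_x$ are Hölder continuous on $\mathbb T\times[0,T]$, then $h$ is classical.*

This is [2, Theorem 1.1], with three points of its statement made precise.

1. *The limit force.* The limit (2) is used tacitly in [2] and cannot be omitted. For $\eta_0=1$, the forces $b^\varepsilon=\pm e_1$ give the two different limits $u_1=\pm y(1-y)/2$, and one may alternate between them.
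2. *The sign of $F$.* The explicit formula for $F$ in the arXiv version of [2] has the opposite sign. Ours is the one required by the equation $\partial_y^2u_1=h^2(p_x-f_1)$ derived there.
3. *The word "classical".* This requires some regularity of the force. For a classical solution $(h^3\Phi)_x$ is continuous, which is impossible when $f_1=\operatorname{sgn}\sin2\pi x$. Parts (a) and (b) cover all bounded forces, and by (a) the limit is the classical solution whenever one exists.

## 2. Previous work and what is new

Grandmont and Hillairet [5] constructed global strong solutions for fixed $\varepsilon$, without a force. They excluded contact by testing the coupled system with a stream function built from $\eta_x$. Liu [7] recently extended their result to undamped beams.

The only proof of the thin-film limit that I know is that of Bukal and Muha [2]. After the energy estimate, it redoes the no-contact argument of [5] while tracking all powers of $\varepsilon$ [2, Proposition 3.2, Lemma 3.3, Appendix A.2]. This uses the distance identity of [5] and five stream-function estimates derived from that paper. It then analyses the two derivatives and the mean of the pressure separately.

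The proof below makes two simplifications.

* **The no-contact argument for the coupled system is removed.** We estimate $\int 1/h$ only for the limit equation, where the computation takes one line. The bound $h^\varepsilon\ge c>0$ for small $\varepsilon$ becomes a consequence of the theorem.
* **One identity replaces the pressure analysis and the separate passages to the limit.** Three choices of test function in Proposition 4 give the pressure bound, the pressure law and the velocity profile. The pressure converges directly in the stated space $H^{-1}L^2$, whereas the argument in the arXiv version of [2] is carried out in $H^{-1}H^{-2}$.

As a by-product, damping of the beam is unnecessary (Section 8).

The individual tools are known. The entropy $\int1/h$ goes back to Bernis and Friedman [1]. It is computed for the reduced model in [5, §2.2] and in a closing remark of [2, §4]. The test functions are Piola transforms, which are standard in fluid–structure interaction.

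Besides basic Sobolev space theory, we use two classical linear results.

**Bogovskiĭ's operator** [4, §III.3]. There is a bounded linear map $\mathcal R$ from the mean-zero functions in $L^2((0,1)^2)$ to $H^1_0((0,1)^2)^2$ with $\operatorname{div}\mathcal Rg=g$.

**Schauder's theorem** [6, Chapters IV and VII], used only for (c). Let $\ell\in\{2,6\}$. Let $a_0,\dots,a_\ell,g$ be Hölder continuous on $\mathbb T\times[0,T]$, with $a_\ell>0$. Then the problem $w_t-\sum_{j\le \ell}a_j\partial_x^jw=g$, $w(0)=0$, has a solution for which $w_t$ and $\partial_x^jw$ $(j\le\ell)$ are Hölder continuous on $\mathbb T\times[0,T]$.

## 3. Two facts about the limit equation

**Lemma 1.** *Let $d\in C([0,\tau];L^2)\cap L^\infty H^2$, with $d_t\in L^2H^{-1}$ and $Ld\in L^2H^1$. For $0\le t\le\tau$,*
$$
\int_0^t\langle d_t,Ld\rangle\ge\frac\beta2\big(\|d_{xx}(t)\|^2-\|d_{xx}(0)\|^2\big),\qquad
\int_0^t\!\!\int_{\mathbb T}d_x(Ld)_x\ge-\frac{\delta_0}2\|d_{xx}(0)\|^2 .
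$$

*Proof.* The Fourier coefficients $d_n$ lie in $H^1(0,\tau)$. With $\lambda=(2\pi n)^2$ we have $(Ld)_n=\beta\lambda^2d_n+\delta_0\lambda d_n'$. Hence
$$
\operatorname{Re}\big(\overline{d_n'}\,(Ld)_n\big)\ge\tfrac\beta2\lambda^2(|d_n|^2)',\qquad
\operatorname{Re}\big(\lambda\overline{d_n}\,(Ld)_n\big)\ge\tfrac{\delta_0}2\lambda^2(|d_n|^2)' .
$$
Integrate in time and sum over $n$. ∎

**Lemma 2.** *There is at most one positive solution on $[0,\tau]$. For $0\le t\le\tau$ it satisfies*
$$
\int_{\mathbb T}\frac{dx}{h(x,t)}\le\int_{\mathbb T}\frac{dx}{\eta_0}+\frac{\delta_0}{12}\|\eta_0''\|^2+2\int_0^t\!\!\int_{\mathbb T}\Phi h_x .\tag{4}
$$

*Proof.* We have $q\in L^2L^2$, so $h_t\in L^2H^{-1}$. Also $h^{-2}\in L^2H^1$. The chain rule, justified by mollifying in $x$, gives
$$
\frac d{dt}\int\frac1h=\langle q_x,h^{-2}\rangle=2\int\frac{q\,h_x}{h^3}=2\int\Phi h_x-\frac16\int h_x(Lh)_x .
$$
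The second inequality of Lemma 1 now gives (4).

Let $\tilde h$ be another positive solution, with flux $\tilde q$. Put $d=h-\tilde h$ and $Q=q-\tilde q$. By (3),
$$d_t=-Q_x,\qquad (Ld)_x=-12h^{-3}Q-12\,\tilde q\,(h^{-3}-\tilde h^{-3}).$$
Both solutions lie between positive constants, and $d$ has mean zero. Therefore
$$
\langle d_t,Ld\rangle=\int Q\,(Ld)_x\le-c\|Q\|^2+C\|Q\|\,\|\tilde q\|\,\|d\|_{L^\infty}\le C\|\tilde q\|^2\|d_{xx}\|^2 .
$$
Since $\|\tilde q\|^2$ is integrable in time, Lemma 1 and Grönwall's inequality give $d=0$. ∎

## 4. The energy estimate

In this section and the next we drop the superscript $\varepsilon$. Constants do not depend on $\varepsilon$. For a strong solution, $h$ is Lipschitz and positive, $h_{xt}\in L^2L^2$, and $u\in H^1(\Omega\times(0,T))$.

We first derive the weak formulation, using a boundary cancellation familiar from [3]. Differentiating $v_1(x,\eta)=0$ in $x$ gives $\partial_zv\cdot N=\operatorname{div}v=0$ on the beam. So the load on the beam is
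$$-e_2\cdot\sigma N=P-N\cdot\nabla v_2 .$$
Also $\operatorname{div}\sigma=\Delta v-\nabla P$. Let $\varphi$ be an $H^1$ vector field that vanishes on the bottom and is vertical on the beam. At almost every time, Green's formula gives
$$
\int_{\mathcal F}\Big[(v_s+(v\cdot\nabla)v-b)\cdot\varphi+\nabla v:\nabla\varphi-P\operatorname{div}\varphi\Big]+\int_{\mathbb T}B\,\varphi_2|_{z=\eta}=0 .
$$
Here $B$ is the left side of the beam equation, which in the rescaled variables reads
$$B=\rho\varepsilon^6h_{tt}-\delta\varepsilon^{3-r}h_{xxt}+\beta\,\partial_x^4h .$$

Now change variables by $z=\varepsilon hy$ and $s=\varepsilon^{-2}t$. The expressions $\varepsilon\nabla$, $h\operatorname{div}\varphi$ and $v_s+(v\cdot\nabla)v$ become, respectively,
$$
\begin{aligned}
G&=(G_1,G_2)=\Big(\varepsilon\partial_x-\varepsilon\frac{yh_x}{h}\partial_y,\ \frac1h\partial_y\Big),\\
D\varphi&=(h\varphi_1)_x+(\varepsilon^{-1}\varphi_2-yh_x\varphi_1)_y,\\
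A&=\varepsilon^4\Big(u_t-\frac{yh_t}hu_y\Big)+\varepsilon^3(u\cdot G)u .
\end{aligned}
$$
Since $dx\,dz=\varepsilon h\,dx\,dy$, dividing by $\varepsilon$ gives
$$
\int_\Omega\Big[h(A-f)\cdot\varphi+h\,Gu:G\varphi-p\,D\varphi\Big]+\frac1\varepsilon\int_{\mathbb T}B\,\varphi_2|_{y=1}=0\tag{5}
$$
for all $\varphi\in H^1(\Omega)^2$ with $\varphi|_{y=0}=0$ and $\varphi_1|_{y=1}=0$.

The velocity satisfies $Du=0$, $u|_{y=0}=0$ and $u|_{y=1}=(0,\varepsilon h_t)$. Integrating $Du=0$ in $y$ gives
$$h_t+\Big(h\int_0^1u_1\,dy\Big)_x=0.\tag{6}$$
In particular $\int_{\mathbb T}h=\int_{\mathbb T}\eta_0$, and hence $\int_{\mathbb T}B=0$.

**Lemma 3.** *On $(0,T)$,*
$$\|h\|_{L^\infty H^2}+\|\sqrt h\,Gu\|_{L^2L^2}+\varepsilon\|h_t\|_{L^2H^1}\le C,\tag{7}$$
$$\|u\|_{L^2L^2}+\|u_y\|_{L^2L^2}+\|h_t\|_{L^2H^{-1}}\le C.\tag{8}$$

*Proof.* Let
$$E=\frac12\Big(\varepsilon^4\int_\Omega h|u|^2+\rho\varepsilon^6\|h_t\|^2+\beta\|h_{xx}\|^2\Big),\qquad\text{so that}\quad E(0)=\frac\beta2\|\eta_0''\|^2 .$$
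Take $\varphi=u$ in (5). The boundary moves with the fluid, so Reynolds' transport theorem gives
$$
E'+\int_\Omega h|Gu|^2+\delta\varepsilon^{3-r}\|h_{xt}\|^2=\int_\Omega hf\cdot u\le C\int_\Omega h|u_y|\le\frac12\int_\Omega\frac{|u_y|^2}h+C\int_{\mathbb T}h^3 .
$$
The first term on the right is absorbed on the left. The second is at most $C\|h\|_{L^\infty}^2\int\eta_0\le C(1+E)$. Grönwall's inequality gives (7), because $\varepsilon^{3-r}\ge\varepsilon^2$ and $h_t$ has mean zero.

Since $h\le C$, we have $|u_y|^2\le Ch|Gu|^2$. Poincaré's inequality in $y$ and (6) then give (8). ∎

No uniform lower bound on $h$ has been used. By (7), (8) and interpolation between $H^{-1}$ and $H^2$,
$$\|h(t)-h(t')\|_{H^{7/4}}\le C|t-t'|^{1/24}.$$
As $H^{7/4}(\mathbb T)\subset C^{1,1/4}(\mathbb T)$, it follows that
$$h\text{ and }h_x\text{ are bounded and Hölder continuous on }\mathbb T\times[0,T],\text{ uniformly in }\varepsilon.\tag{9}$$

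## 5. The lubrication identity

**Proposition 4.** *Suppose that $h\ge c>0$ on $\mathbb T\times[0,\tau]$. Let $\xi,\zeta\in H^1_0(0,\tau;H^1(\Omega))$, with $\xi=0$ at $y=0,1$ and $\zeta=0$ at $y=0$. Then*
$$
\int_0^\tau\!\!\int_\Omega p\,(\xi_x+\zeta_y)=\int_0^\tau\!\!\int_\Omega\Big(\frac{\partial_yu_1\,\xi_y}{h^2}-f_1\xi\Big)+\int_0^\tau\!\!\int_{\mathbb T}B\,\zeta|_{y=1}+R,\tag{10}
$$
*where $|R|\le C\varepsilon\|(\xi,\zeta)\|_{H^1H^1}$. The constant may depend on $c$ and $\tau$.*

*Proof.* In (5) take
$$\varphi=\Big(\frac\xi h,\ \varepsilon\zeta+\varepsilon\frac{yh_x}h\,\xi\Big),\qquad\text{for which}\qquad D\varphi=\xi_x+\zeta_y .$$
Integrating in time gives (10), with
$$
R=\int_0^\tau\!\!\int_\Omega\Big[hA\cdot\varphi+h\,G_1u\cdot G_1\varphi+\frac{\partial_yu_2\,\partial_y\varphi_2}h-hf_2\varphi_2\Big].
$$

Normalize so that $\|(\xi,\zeta)\|_{H^1H^1}=1$. Then $\|(\xi,\zeta)\|_{L^\infty H^1}\le C$. The inequality $\sup_x\int_0^1w^2\,dy\le\int_\Omega(w^2+2|ww_x|)$ shows that, for $k=k(x)$,
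$$
\|kw\|_{L^2(\Omega)}\le C\|k\|\,\|w\|_{H^1(\Omega)},\qquad
\|kw\|_{H^1(\Omega)}\le C\|k\|_{H^1(\mathbb T)}\|w\|_{H^1(\Omega)}.\tag{11}
$$
By (7), the functions $1/h$ and $h_x/h$ are bounded in $L^\infty H^1$. Also $h\varphi=(\xi,\ \varepsilon h\zeta+\varepsilon yh_x\xi)$. So $\varphi$ is admissible in (5), and (11) and (7) give
$$
\|\varphi_1\|_{L^\infty H^1}\le C,\qquad\|\varphi_2\|_{L^\infty H^1}\le C\varepsilon,\qquad
\|(h\varphi)_t\|_{L^2L^2}+\varepsilon\|h_t\varphi\|_{L^2L^2}\le C .
$$
From (7), (8) and $\varepsilon u_x=G_1u+\varepsilon yh_xu_y/h$ we also get
$$\|Gu\|_{L^2L^2}+\varepsilon\|u\|_{L^2H^1}\le C .$$

Since $|G_1\varphi|\le C\varepsilon|\nabla\varphi|$, the last three terms of $R$ are $O(\varepsilon)$. In the first term, integrate by parts in time:
$$
\iint hA\cdot\varphi=-\varepsilon^4\iint\big[u\cdot(h\varphi)_t+y\,u_y\cdot h_t\varphi\big]+\varepsilon^3\iint h\,(u\cdot G)u\cdot\varphi .
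$$
The first term on the right is $O(\varepsilon^3)$. Since $H^1(\Omega)\subset L^4(\Omega)$, the second is bounded by
$$C\varepsilon^3\|u\|_{L^2L^4}\|Gu\|_{L^2L^2}\|\varphi\|_{L^\infty L^4}\le C\varepsilon^2 .\qquad∎$$

## 6. Proof of (a) and (b)

By (9), the Arzelà–Ascoli theorem and (8), every sequence $\varepsilon\to0$ has a subsequence along which
$$h^\varepsilon\to h\ \text{ in }C([0,T];C^1(\mathbb T)),\qquad u^\varepsilon\rightharpoonup u,\quad u_y^\varepsilon\rightharpoonup u_y\ \text{ in }L^2L^2 .$$
Here $h\ge0$, $h\in L^\infty H^2$ and $h(0)=\eta_0$. The conditions $u|_{y=0}=0$ and $u_1|_{y=1}=0$ pass to the limit, and so does (6). From $Du^\varepsilon=0$,
$$\partial_yu_2^\varepsilon=\varepsilon\big[(yh^\varepsilon_xu^\varepsilon_1)_y-(h^\varepsilon u^\varepsilon_1)_x\big]\to0$$
in distributions. Hence $u_2=0$.

### Step 1. The limit solves (3) while it is positive

Let $\tau\in(0,T]$ be such that $h>0$ on $\mathbb T\times[0,\tau]$. By uniform convergence, $h^\varepsilon\ge c>0$ there for small $\varepsilon$. We use (10) three times.

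*The pressure bound.* Given $g\in H_0^1(0,\tau;L^2(\Omega))$, let $\bar g(t)=\int_\Omega g$ and take
$$(\xi,\zeta)=\mathcal R(g-\bar g)+(0,y\bar g).$$
Then $\xi_x+\zeta_y=g$ and $\|(\xi,\zeta)\|_{H^1H^1}\le C\|g\|_{H^1L^2}$. The beam term in (10) vanishes, because $\zeta|_{y=1}=\bar g(t)$ and $\int_{\mathbb T}B^\varepsilon=0$. By (8),
$$\Big|\iint p^\varepsilon g\Big|\le C\|g\|_{H^1L^2}.$$
So $p^\varepsilon$ is bounded in $H^{-1}(0,\tau;L^2(\Omega))$.

*The pressure law.* Given $g\in C_c^\infty(\Omega\times(0,\tau))$, take $\xi=0$ and $\zeta=\int_0^yg$. Since $B^\varepsilon\to Lh$ in distributions,
$$\iint p^\varepsilon g\to\Big\langle Lh,\int_0^1g\,dy\Big\rangle .$$
Such $g$ are dense in $H^1_0(0,\tau;L^2(\Omega))$. So $p^\varepsilon$ converges weakly in $H^{-1}(0,\tau;L^2(\Omega))$ to $p=Lh$, which is independent of $y$.

*The velocity profile.* Take $\zeta=0$ and $\xi\in C_c^\infty(\Omega\times(0,\tau))$. In the limit, (10) says that $\partial_y^2(u_1/h^2-F)=p_x$. The function $u_1/h^2-F$ is square integrable and vanishes at $y=0,1$, and $p_x$ is independent of $y$. Hence
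$$\frac{u_1}{h^2}-F=\frac12y(y-1)\,p_x,\qquad p_x\in L^2L^2 .$$
As $p=Lh$ has mean zero in $x$, we get $p\in L^2H^1$. Integrating in $y$ gives $h\int_0^1u_1\,dy=h^3(\Phi-p_x/12)$, so the limit of (6) is (3).

Thus $h$ is a positive solution on $[0,\tau]$.

### Step 2. The limit stays positive

Suppose that $h$ has a zero. Let $t_*\in(0,T]$ be the first time at which this happens, and let $h(x_*,t_*)=0$.

By Step 1, inequality (4) holds for every $t<t_*$. Its right side is bounded independently of $t$, because $\Phi$ and $h_x$ are bounded. Fatou's lemma gives
$$\int_{\mathbb T}\frac{dx}{h(x,t_*)}<\infty .$$
But $0\le h(x,t_*)\le C|x-x_*|$, so this integral is infinite. This contradiction shows that $h>0$ on $\mathbb T\times[0,T]$.

Step 1 therefore applies with $\tau=T$. By Lemma 2, $h$ is the only positive solution. So $h$, $p$ and $u$ do not depend on the subsequence, and the whole family converges. This proves (a) and (b). ∎

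## 7. Proof of (c)

By (9), $h$ and $h_x$ are Hölder continuous.

**The case $\delta_0=0$.** Put $a=\beta h^3/12$. The function $th$ solves the linear problem
$$w_t-(a\,\partial_x^5w)_x=h-t\,(h^3\Phi)_x,\qquad w(0)=0 .$$
The coefficients $a,a_x$ and the right side are Hölder continuous. Let $w$ be the solution given by Schauder's theorem, and put $d=th-w$. Then $d$ has mean zero, and Lemma 1 gives
$$\frac\beta2\|d_{xx}(t)\|^2\le\int_0^t\langle d_t,\beta\,\partial_x^4d\rangle=-\beta\int_0^t\!\!\int_{\mathbb T} a\,(\partial_x^5d)^2\le0 .$$
So $h=w/t$ is classical.

**The case $\delta_0>0$.** Put $m=\beta h_x+\delta_0q$ and $k=12/(\delta_0h^3)$. Then $\partial_x^3m=p$, and (3) splits into an elliptic equation and a heat equation:
$$\partial_x^4m+km=12\Phi+\beta kh_x,\tag{12}$$
$$\delta_0h_t-\beta h_{xx}=-m_x.\tag{13}$$

The function $k$ lies between positive constants. Testing with $w$ gives $\|w\|\le C\|\partial_x^4w+kw\|$, and hence
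$$\|w\|_{H^4}\le C\|\partial_x^4w+kw\|\qquad\text{for }w\in H^4(\mathbb T).$$
Apply this to $m(t)$ and then to $m(t)-m(t')$. It shows that, after modification on a null set of times, $m$ is Hölder continuous in $t$ with values in $H^4$. So $\partial_x^jm$ is Hölder continuous in $(x,t)$ for $j\le3$, and by (12) also for $j=4$.

If a distribution $w$ solves a heat equation with locally Hölder right side, then $w_t$ and $w_{xx}$ are locally Hölder. Indeed, $w$ differs locally from a Schauder solution by a solution of the homogeneous heat equation, which is smooth.

Applied to (13), this shows that $h_{xx}$ is locally Hölder on $\mathbb T\times(0,T)$. Differentiating (12) in $x$ then shows the same for $\partial_x^5m$. Finally, differentiate (13) up to four times in $x$. Each right side is locally Hölder, so $\partial_x^{j+2}h$ and $\partial_x^jh_t$ are continuous for $j\le4$. Thus $h$ is classical. ∎

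## 8. Damping is not needed

The assumptions $\delta>0$ and $r\ge1$ were used only for the bound $\varepsilon\|h_t\|_{L^2H^1}\le C$ in (7). Without them, the identity $\varepsilon h_t=\int_0^1\partial_yu_2\,dy$ and (8) still give $\varepsilon\|h_t\|_{L^2L^2}\le C$; this trace bound is also used in [7].

That suffices for every term of $R$ except the one containing $h_{xt}$. For this term, integrate by parts in $x$ and use (11):
$$
\varepsilon^5\Big|\iint y\,h_{xt}\,u_2\,\xi\Big|=\varepsilon^5\Big|\iint y\,h_t\,(u_2\xi)_x\Big|\le C\varepsilon^5\|h_t\|_{L^2L^2}\|u\|_{L^2H^1}\|\xi\|_{L^\infty H^1}\le C\varepsilon^3 .
$$
So the theorem holds for every family of strong solutions with $\delta\ge0$ and $r\le3$, including the purely elastic beam.
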